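\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\PSh}{\mathbf{PSh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\'Etale geometric morphisms between toposes of monoid actions: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For monoids $M$ and $N$, Hemelaer and Rogers determined which semigroup homomorphisms $M \to N$ induce an \'etale geometric morphism $\PSh(M) \to \PSh(N)$ between the toposes of right actions. In this paper, we prove their theorem directly from the definitions, by checking that induction from a stabilizer is inverse to taking a fibre. No factorization system, category of elements or idempotent completion is needed. We end by deducing their dual theorem on complete spreads and their classification result in Galois theory.
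\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The right actions of a monoid $M$ on sets form a topos $\PSh(M)$. Such toposes underlie the Arithmetic Site \cite{connes-consani}, and they allow questions about monoids to be phrased geometrically \cite{hr1}. In \cite{TDMA}, Rogers showed that the essential geometric morphisms $f : \PSh(M) \to \PSh(N)$ are those induced by semigroup homomorphisms $\phi : M \to N$. Hemelaer and Rogers \cite{hr} went on to translate properties of $f$ into properties of $\phi$.

We are concerned here with their characterization of \textit{\'etale} morphisms, \cite[Theorem 4.14]{hr}. When $\phi$ preserves the identity, it says that $f$ is \'etale precisely if $\phi$ is injective, its image is right-factorable, and every element of $N$ is carried into that image by right multiplication with some right-invertible element. For a general $\phi$, with $e = \phi(1)$, these conditions are imposed on $M \to eNe$, and the inclusion $eNe \subseteq N$ must in addition induce an equivalence.

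The proof in \cite{hr} starts from the comprehensive factorization of Street and Walters \cite{street-walters}, which is identified with the (terminal-connected, \'etale) factorization of $f$. The middle topos is presented by a category of elements over the idempotent completion of $N$. Two endomorphism monoids in this category are computed as right-factorable closures, using \cite[Lemma 2.12]{hr1}, and serve to split the terminal-connected part further. One then decides when each piece is an equivalence, using criteria from \cite{Ele} for a functor to induce a surjection or an inclusion. A second route to one implication is indicated after \cite[Theorem 6.6]{hr}; it too rests on categories of elements and idempotent completions. We know of no other proof.

That analysis describes the factorization of an arbitrary $f$, which is more than the theorem requires. Our proof instead follows the classical argument that, for a subgroup $H \subseteq G$, the $G$-sets over $H \backslash G$ are equivalent to $H$-sets. This argument uses inverses twice, and each use is replaced by one of the conditions in the theorem. First, right-factorability says that $N = M \sqcup (N \setminus M)$ as left $M$-sets, so that an $M$-set $A$ can be recovered as a fibre of $A \otimes_M N$. Second, an $N$-set is rebuilt from its fibre by the formula $y \mapsto yu \otimes v$, for which $uv = 1$ is all that is needed. The passage to semigroup homomorphisms is an application of a triangle identity.

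The results proved below are due to Hemelaer and Rogers, as is the notion of strong generator; our contribution is the shorter argument. Its ingredients also have precedents. The comparison functor we use is the first factor in Caramello's factorization of an essential morphism \cite[\S4.7]{caramello}. Right-factorable submonoids are known elsewhere as one-sided \textit{unitary} submonoids. Their description as stabilizers is classical in automata theory \cite{codes}, and their behaviour in tensor products is familiar from the study of amalgams \cite[Chapter 8]{howie}. Factoring the identity as $uv$ is the basic device of the Morita theory of monoids \cite{banaschewski}, \cite{knauer}.

\subsection*{Overview}

In Section \ref{sec:bg}, we fix notation and unwind the definition of an \'etale morphism. The theorem is proved in Section \ref{sec:etale}, first for monoid homomorphisms and then in general. These two sections contain the entire proof and rely on none of the papers above.

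The remaining sections draw consequences. We obtain the characterization of complete spreads in Section \ref{sec:spreads}, using the description of these morphisms by Bunge and Funk. In Section \ref{sec:galois}, we recover the classification of the slices of $\PSh(N)$ that are again toposes of monoid actions.

\section{Background}
\label{sec:bg}

\subsection{Essential Geometric Morphisms}

For a right $M$-set $A$ and a left $M$-set $B$, the \textbf{tensor product} $A \otimes_M B$ is the set of symbols $a \otimes b$, subject to the relations $am \otimes b = a \otimes mb$. We write $\one = \{\ast\}$ for the terminal $M$-set.

Let $\phi : M \to N$ be a semigroup homomorphism between monoids, and put $e = \phi(1)$. The essential geometric morphism $f : \PSh(M) \to \PSh(N)$ \textbf{induced} by $\phi$ has inverse image $f^*$ and extra left adjoint $f_!$ given by
\[
f^*(Y) = Ye, \qquad f_!(A) = A \otimes_M eN,
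\]
where $M$ acts on $Ye$ and on $eN$ through $\phi$. The unit of $f_! \dashv f^*$ is $a \mapsto a \otimes e$. If $\phi$ is a monoid homomorphism, then $e = 1$ and $f_!(A) = A \otimes_M N$.

\subsection{Slice Toposes}

For a right $N$-set $X$, the objects of the slice $\PSh(N)/X$ are the pairs $(Y,p)$ with $p : Y \to X$ a map of right $N$-sets. The canonical geometric morphism $\PSh(N)/X \to \PSh(N)$ has inverse image $Y \mapsto (Y \times X, \mathrm{pr}_X)$, whose left adjoint is the forgetful functor $U$.

\begin{definition}
A geometric morphism with codomain $\PSh(N)$ is \textbf{\'etale} if it is isomorphic to an equivalence followed by $\PSh(N)/X \to \PSh(N)$, for some $X$.
\end{definition}

By uniqueness of adjoints, $f$ is \'etale if and only if $f_! \cong U \circ L$ for some $X$ and some equivalence $L : \PSh(M) \to \PSh(N)/X$.

Suppose that $\phi$ is a monoid homomorphism. Any element $x \in X$ that is fixed by $\phi(M)$ determines a functor
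\[
L_x : \PSh(M) \to \PSh(N)/X, \qquad L_x(A) = (A \otimes_M N,\ a \otimes n \mapsto xn).
\]

\begin{lemma}
\label{lem:lift}
The geometric morphism $f$ induced by a monoid homomorphism $\phi : M \to N$ is \'etale if and only if $L_x$ is an equivalence for some $X$ and some $x \in X$ fixed by $\phi(M)$.
\end{lemma}
\begin{proof}
The condition is sufficient because $U \circ L_x = f_!$. Conversely, let $L$ be an equivalence with $U \circ L \cong f_!$. Transporting the maps to $X$ along this isomorphism, we may assume $U \circ L = f_!$, say $L(A) = (A \otimes_M N, p_A)$. The element $x = p_{\one}(\ast \otimes 1)$ is fixed by $\phi(M)$, since $\ast \otimes 1$ is. Applying $L$ to $A \to \one$ gives $p_A(a \otimes n) = p_{\one}(\ast \otimes n) = xn$, so $L = L_x$.
\end{proof}

\section{\'Etale geometric morphisms}
\label{sec:etale}

We use the terminology of \cite{hr}.

\begin{definition}
A submonoid $S \subseteq N$ is \textbf{right-factorable} if $s \in S$ and $sn \in S$ together imply $n \in S$. We write $N^\ltimes$ for the set of $u \in N$ such that $uv = 1$ for some $v \in N$.

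An element $x$ of a right $N$-set $X$ has \textbf{stabilizer} $N_x = \{ n \in N : xn = x \}$. It is a \textbf{strong generator} if for each $y \in X$ there is some $u \in N^\ltimes$ with $yu = x$.
\end{definition}

Stabilizers are right-factorable: if $xs = x$ and $xsn = x$, then $xn = x$.

\subsection{The case of monoid homomorphisms}

\begin{lemma}
\label{lem:split}
Let $M \subseteq N$ be a right-factorable submonoid and $A$ a right $M$-set. If $a \otimes n = a' \otimes 1$ in $A \otimes_M N$, then $n \in M$ and $an = a'$.
\end{lemma}
\begin{proof}
Both $M$ and $N \setminus M$ are closed under left multiplication by $M$. So $A \otimes_M N$ is the disjoint union of $A \otimes_M M$ and $A \otimes_M (N \setminus M)$, and $a \otimes m \mapsto am$ identifies the first part with $A$.
\end{proof}

\begin{proposition}
\label{prop:key}
Let $\phi : M \to N$ be a monoid homomorphism, $X$ a right $N$-set, and $x \in X$ an element fixed by $\phi(M)$. Then $L_x$ is an equivalence if and only if $\phi$ maps $M$ bijectively onto $N_x$ and $x$ is a strong generator.
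\end{proposition}
\begin{proof}
Suppose that $L_x$ is an equivalence. For $y \in X$, let $P_y$ be the object $(N,\ n \mapsto yn)$ of the slice, so that $L_x(M) \cong P_x$. The endomorphisms of $M$ and of $P_x$ are the left multiplications by elements of $M$ and of $N_x$ respectively, and $L_x$ acts on them as $\phi$. Hence $\phi : M \to N_x$ is bijective. Given $y \in X$, choose an isomorphism $\theta : L_x(A) \to P_y$. Write $1 = \theta(a \otimes v)$ and put $u = \theta(a \otimes 1)$. Then $uv = 1$ because $\theta$ is equivariant, and $yu = x$ because $\theta$ commutes with the maps to $X$.

Conversely, identify $M$ with $N_x$ and suppose that $x$ is a strong generator. For an object $(Y,p)$ of the slice, the fibre $R(Y) = p^{-1}(x)$ is a right $M$-set. It suffices to show that the natural maps
\[
A \to RL_x(A),\quad a \mapsto a \otimes 1, \qquad\text{and}\qquad L_xR(Y) \to Y,\quad z \otimes n \mapsto zn,
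\]
are bijective. The first is injective by Lemma \ref{lem:split}. It is surjective because an element $a \otimes n$ lying over $x$ has $n \in N_x = M$, and so equals $an \otimes 1$.

For the second, let $y \in Y$ and choose $u,v \in N$ with $uv = 1$ and $p(y)u = x$. Then $yu \in R(Y)$, and $yu \otimes v$ is a preimage of $y$. If $z \otimes n$ is any preimage of $y$, then $xnu = p(zn)u = x$. So $nu \in M$, and
\[
z \otimes n \;=\; z \otimes (nu)v \;=\; znu \otimes v \;=\; yu \otimes v. \qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4.14, first part]{hr}}]
\label{thm:monoid}
For a monoid homomorphism $\phi : M \to N$ with induced geometric morphism $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is \'etale;
\item $\phi$ is injective, $\phi(M)$ is right-factorable in $N$, and each $n \in N$ satisfies $nu \in \phi(M)$ for some $u \in N^\ltimes$.
\end{enumerate}
\end{theorem}
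\begin{proof}
$(1) \Rightarrow (2)$ By Lemma \ref{lem:lift} and Proposition \ref{prop:key}, $\phi$ is a bijection onto the stabilizer of a strong generator $x$. This stabilizer is right-factorable, and for each $n$ there is some $u \in N^\ltimes$ with $(xn)u = x$, that is, $nu \in \phi(M)$.

$(2) \Rightarrow (1)$ Identify $M$ with $\phi(M)$, and take $X = \one \otimes_M N$ and $x = \ast \otimes 1$. Then $N_x = M$ by Lemma \ref{lem:split}. Every element of $X$ has the form $xn$, so the last condition in (2) says that $x$ is a strong generator. By Proposition \ref{prop:key}, $L_x$ is an equivalence, so $f$ is \'etale.
\end{proof}

\subsection{The general case}

A semigroup homomorphism $\phi : M \to N$ with $e = \phi(1)$ is the composite of a monoid homomorphism $\psi : M \to eNe$ and the inclusion $eNe \subseteq N$. Writing $g$ and $i$ for the geometric morphisms that these induce, we have $f^* = g^* i^*$.

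\begin{theorem}[{\cite[Theorem 4.14, second part]{hr}}]
\label{thm:semigroup}
The geometric morphism $f$ induced by a semigroup homomorphism $\phi$ is \'etale if and only if $\psi : M \to eNe$ satisfies condition (2) of Theorem \ref{thm:monoid} and $i$ is an equivalence.
\end{theorem}
\begin{proof}
When $i$ is an equivalence, $f$ is \'etale if and only if $g$ is, and Theorem \ref{thm:monoid} applies to $g$. So we need only show that $i$ is an equivalence whenever $f$ is \'etale.

The unit $B \to (B \otimes_{eNe} eN)e$ of $i_! \dashv i^*$ is always invertible, with inverse $b \otimes n \mapsto b(ne)$. By a triangle identity, the counit is therefore inverted by $i^*$, and hence by $f^* = g^*i^*$. If $f$ is \'etale, then up to equivalence $f^*$ is the functor $Y \mapsto (Y \times X, \mathrm{pr}_X)$, where $X \neq \emptyset$ because $\PSh(M)$ has non-isomorphic objects. This functor reflects isomorphisms, so the counit is invertible too.
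\end{proof}

\section{Complete spreads}
\label{sec:spreads}

Let us say that a geometric morphism into $\PSh(N)$ is \textbf{presented} by a functor $Q : \Bcal \to N$, with $\Bcal$ small, if it is isomorphic to an equivalence followed by the morphism $q : \PSh(\Bcal) \to \PSh(N)$ whose inverse image is restriction along $Q$. We use two known facts about such morphisms.
\begin{itemize}
\item The \'etale morphisms are those presented by discrete fibrations. Indeed, $\PSh(N)/X$ is equivalent over $\PSh(N)$ to presheaves on the category of elements of $X$; see \cite[Exercise III.8]{MLM}.
\item The \textbf{complete spreads} with locally connected domain are those presented by discrete opfibrations. This is what the notion of Bunge and Funk amounts to over a presheaf topos; see \cite[Proposition 2.11 and Example 2.16(2)]{bunge-funk-spreads} and \cite[\S2.4]{bunge-funk}.
\end{itemize}
We write $f\op$ and $q\op$ for the geometric morphisms induced by $\phi\op$ and $Q\op$.

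\begin{lemma}
\label{lem:dual}
Let $f$ be induced by a semigroup homomorphism $\phi : M \to N$. Then $f$ is presented by $Q$ if and only if $f\op$ is presented by $Q\op$.
\end{lemma}
\begin{proof}
Restriction to the representables identifies the colimit-preserving functors $\PSh(\Ccal) \to \Set$ with the objects of $\PSh(\Ccal\op)$. So precomposition with a colimit-preserving functor $T : \PSh(\Ccal) \to \PSh(\Dcal)$ gives a functor $T^\vee : \PSh(\Dcal\op) \to \PSh(\Ccal\op)$, which is an equivalence if $T$ is.

Since $q_!$ acts on representables as $Q$, we have $(q_!)^\vee \cong (q\op)^*$. Likewise $(f_!)^\vee$ sends a left $N$-set $B$ to $eN \otimes_N B \cong eB$, so $(f_!)^\vee \cong (f\op)^*$. Thus if $f_! \cong q_! \circ E$ for an equivalence $E$, then $(f\op)^* \cong E^\vee \circ (q\op)^*$, and $f\op$ is presented by $Q\op$. The converse follows by symmetry.
\end{proof}

A submonoid of $N$ is \textbf{left-factorable} if it is right-factorable in $N\op$.

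\begin{theorem}[{\cite[Theorem 5.19]{hr}}]
\label{thm:spread}
A monoid homomorphism $\phi : M \to N$ induces a complete spread if and only if it is injective, $\phi(M)$ is left-factorable in $N$, and each $n \in N$ satisfies $vn \in \phi(M)$ for some left-invertible $v \in N$. A semigroup homomorphism induces a complete spread if and only if $\psi : M \to eNe$ satisfies these conditions and $i$ is an equivalence.
\end{theorem}
\begin{proof}
The discrete opfibrations are the opposites of the discrete fibrations. So by Lemma \ref{lem:dual}, $f$ is a complete spread if and only if $f\op$ is \'etale. The same lemma, with $Q$ the identity, shows that $i$ is an equivalence if and only if $i\op$ is. Now apply Theorems \ref{thm:monoid} and \ref{thm:semigroup} to $\phi\op$.
\end{proof}

\begin{remark}
The description by discrete opfibrations is also the one used in \cite{hr} to derive this theorem. The conditions in \cite[Definitions 5.6 and 5.10]{hr}, read literally, are weaker and cannot be substituted for it. For example, let $M = \{0,1\}$ under multiplication, and let $\phi$ be the diagonal into $N = M \times M$. The $M$-set $f^*(N)$ has $M$ as a quotient, so the first definition is satisfied. It is also connected, so the sieves in the second definition are the right ideals of $N$, of which only $N$ itself covers $f^*(N)$; hence that definition is satisfied too. But $(1,0)(0,0) = (0,0)$, so $\phi(M)$ is not left-factorable.
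\end{remark}

\section{Application: Galois theory}
\label{sec:galois}

Since Proposition \ref{prop:key} allows any $N$-set $X$, it also classifies the \'etale morphisms from toposes of monoid actions to a fixed $\PSh(N)$.

\begin{corollary}[{\cite[Theorem 6.6]{hr}}]
\label{cor:slices}
A slice $\PSh(N)/X$ is equivalent to $\PSh(M)$ for some monoid $M$ if and only if $X$ has a strong generator $x$. In that case, the inclusion $N_x \subseteq N$ induces the composite $\PSh(N_x) \simeq \PSh(N)/X \to \PSh(N)$.
\end{corollary}
\begin{proof}
If $x$ is a strong generator, apply Proposition \ref{prop:key} with $M = N_x$. Conversely, let $E : \PSh(M) \to \PSh(N)/X$ be an equivalence. The objects $P_y$ from the proof of that proposition generate the slice, so the maps from them to $E(M)$ are jointly epimorphic. Any jointly epimorphic family of maps into the $M$-set $M$ contains an epimorphism, namely one whose image contains $1$. So there is an epimorphism $P_x \to E(M)$ for some $x$, and $P_x$ is a generator because $E(M)$ is.

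For each $y \in X$, the element $1$ of $P_y$ therefore lies in the image of some map $P_x \to P_y$. This map is left multiplication by an element $u$ with $yu = x$, and $uv = 1$ for some $v$.
\end{proof}

In the Galois theory of $\PSh(N)$, the coverings are the slices over those $N$-sets that come from the groupification of $N$; see \cite[\S7]{hr}. The following statement applies to this group in particular.

\begin{corollary}[{\cite[Theorem 7.2]{hr}}]
Let $\eta : N \to G$ be a monoid homomorphism to a group, and let $X$ be a right $G$-set, on which $N$ acts through $\eta$. Then the following are equivalent:
\begin{enumerate}
\item $\PSh(N)/X \simeq \PSh(M)$ for some monoid $M$;
\item $X \cong H \backslash G$ for a subgroup $H$ such that each $\gamma \in G$ satisfies $\gamma\,\eta(u) \in H$ for some $u \in N^\ltimes$.
\end{enumerate}
In that case, we may take $M = \eta^{-1}(H)$, with the \'etale morphism induced by $M \subseteq N$.
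\end{corollary}
\begin{proof}
If $X$ has a strong generator $x$, then $G$ acts transitively, so $X \cong H \backslash G$ with $x$ corresponding to the coset $H$. For any subgroup $H$, this coset is a strong generator exactly when the condition in (2) holds, and its stabilizer in $N$ is $\eta^{-1}(H)$. Now use Corollary \ref{cor:slices}.
\end{proof}

\end{document}
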